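# Quantum fidelity and finite size scaling at critical points of matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a quantum phase transition in a matrix product state of $N$ sites, the second derivative of the fidelity is expected to grow like $N^2$ and to obey finite size scaling. We prove a scaling law for analytic families of arbitrary bond dimension $D$. The critical transfer operator may be reducible and nondiagonalizable, provided its leading eigenvalues have commensurate phases. The limiting overlap is always that of two continuous matrix product states. The critical window has width $N^{-1/\kappa}$, and the possible values of $\kappa$ are exactly the fractions $2q/k$ with $k\le 2D$. The fastest possible growth in this window is $N^{2D-1}$, attained by a spin-1/2 chain. For all uniform matrix product states we also bound the fidelity derivative by a sharp power of the correlation length. Examples show when the fidelity returns the correlation length exponent and when it does not.

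## I. Introduction

Near a quantum phase transition (QPT), a small change of a coupling $g$ can rearrange the ground state of a large system. The fidelity, the modulus of the overlap between neighboring ground states, measures this effect [1]. Scaling arguments predict that in one dimension its second derivative $S(g)$ grows like $N^{2/\nu}$, where $\nu$ is the correlation length exponent [2]. These arguments assume finite size scaling.

Matrix product states (MPSs) have QPTs at which the leading eigenvalues of a finite transfer operator meet [3]. Cozzini, Ionicioiu and Zanardi [4] studied their fidelity, assuming a diagonalizable transfer operator. They obtained $S\propto N$ when one eigenvalue dominates, and argued from a two-level crossing that $S\propto N^2$ is the typical critical behavior. They also read off $\nu=1$ from a data collapse in a model with $D=2$.

Since then, exact scaling functions have been found for Ising-type chains [5], and large families of MPS transitions have been constructed [6]. The closest general theorems concern quantum Markov chains, which generate MPSs with isometric tensors. Guţă and Kiukas obtained a Gaussian limit on the scale $N^{-1/2}$ for primitive chains [7]. Girotti, Kiukas and Guţă recently extended the theory to irreducible periodic chains, setting aside those with several stationary states [8]. For coexisting stationary states, Macieszczak et al. derived quadratic growth [9]. Faster growth is known in mixed matrix product steady states whose bond dimension increases with $N$ [10].

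Here we treat any number of meeting eigenvalues and any Jordan structure. We prove that a scaling limit exists, and we determine all possible limiting overlaps and window exponents. Quadratic growth is the only superextensive law at a two-level crossing, whereas bond dimension $D$ allows every integer power up to $N^{2D-1}$.

The limits are continuous MPSs [11] of the generalized type met in continuum limits of a fixed tensor [12]. Similar generators arise from weak perturbations of degenerate quantum channels [13]. Our problem differs because a critical tensor need not be equivalent to a channel, and the appropriate small parameter has to be found.

Section II contains the general results and their proofs. In Sec. III A we realize the exponents and scaling functions, and in Sec. III B we compare them with the correlation length.

## II. Fidelity scaling for matrix product states

Let $A_i(g)$, $i=0,\dots,d-1$, be $D\times D$ matrices analytic in a real parameter $g$. On a ring of $N$ sites put

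$$|\Psi(g)\rangle=\sum_{i_1,\dots,i_N}\mathrm{tr}(A_{i_1}\cdots A_{i_N})\,|i_1\dots i_N\rangle .$$

With the transfer operator $E(g_1,g_2):X\mapsto\sum_iA_i(g_1)^\dagger XA_i(g_2)$, one has [4,14]

$$F(g_1,g_2):=\langle\Psi(g_1)|\Psi(g_2)\rangle=\mathrm{Tr}\,E(g_1,g_2)^N .$$

Both $E$ and $F$ extend holomorphically in $(g_1,g_2)$. Where $\mathcal N=F(g,g)\ne0$, the second derivative in $\delta$ of the fidelity between the states at $g\pm\delta$ is [4]

$$S(g)=-4\,\partial_1\partial_2\ln F\big|_{g_1=g_2=g}=-4\,\frac{\|\Psi\|^2\|\Psi'\|^2-|\langle\Psi|\Psi'\rangle|^2}{\mathcal N^2}.\tag{1}$$

A gauge transformation $A_i\to G(g)A_iG(g)^{-1}$ preserves $F$ and the spectrum of $E$. Multiplication of all $A_i$ by a nonvanishing scalar function preserves $S$.

We order the eigenvalues of $E(g,g)$ by decreasing modulus and define the correlation length $\xi=1/\ln|\lambda_1/\lambda_2|$, with $\xi=0$ for $D=1$. We use the norm $\|A\|=\|\sum_iA_i^\dagger A_i\|^{1/2}$.

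*A uniform bound.* The first result requires no spectral assumption.

**Theorem 1.** *Rescale $A$ by a constant so that $\lambda_1=1$ at the point $g$, and let $\ell=\min(N,\lfloor\xi\rfloor+1)$. Then*

$$|S(g)|\le c_D\,\frac{\|A\|^{2D-2}\|A'\|^2}{\mathcal N}\,N\ell^{2D-1},\tag{2}$$

*where $c_D$ depends only on $D$. For $D\ge2$ the power of $\ell$ cannot be lowered.*

*Proof.* Put $\epsilon=(2\sqrt D\,\|A\|\ell)^{-1}\le1$. We first find a gauge with

$$\|GAG^{-1}\|\le1+1/\ell,\qquad \|G\|\,\|G^{-1}\|\le\epsilon^{1-D}.\tag{3}$$

This is a counterpart of the nearly extremal norms behind the sharp Hölder continuity of the joint spectral radius [15].

Define $H>0$ by $H^2=\sum_{n\ge0}[1+1/(2\ell)]^{-2n}E^n(1)$. Then $E(H^2)\le[1+1/(2\ell)]^2H^2$, so $\|HAH^{-1}\|\le1+1/(2\ell)$. Work in an orthonormal eigenbasis with $H_1\le\dots\le H_D$, and choose $G$ diagonal with

$$G_{j+1}/G_j=\min(H_{j+1}/H_j,\,1/\epsilon).$$

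This gives the second bound in (3), and $s_j=G_j/H_j$ is nonincreasing.

Average $HAH^{-1}$ over conjugation by the unitaries $\mathrm{diag}(s_j^{i\omega})$, with $\omega$ a standard Cauchy variable. The norm does not increase, and the entry $(j,l)$ is multiplied by $\min(s_j/s_l,s_l/s_j)$. The result therefore equals $GAG^{-1}$ except where $s_j>s_l$.

At such an entry $j<l$ and an intervening ratio has been truncated, so $G_j/G_l\le\epsilon$. The discrepancy is thus at most $\epsilon|(A_i)_{jl}|$. Its total Frobenius norm is at most $\epsilon\sqrt D\|A\|=1/(2\ell)$, which proves (3).

Since $S$ depends only on $A$ and $A'$, we may use the family $A+zA'$. Let $r=\epsilon^{D-1}/(\ell\|A'\|)$. For $|z|\le r$ this family has norm at most $1+2/\ell$ in the gauge $G$. Hence all eigenvalues of $E^\ell$ have modulus at most $e^4$ on the bidisc of radius $r$. If $\ell=N$, Cauchy's estimate gives $\|\Psi'\|^2\le e^4D^2/r^2$, and (2) follows.

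If $\ell<N$, then at the origin $E^\ell$ has a simple eigenvalue 1, and the others have modulus at most $1/e$. Its characteristic polynomial has coefficients bounded in terms of $D$ on the bidisc. By Schwarz's lemma and uniform continuity of roots, there is $\eta>0$, depending only on $D$, such that

$$|\lambda_1^\ell-1|<1/4,\qquad|\lambda_s|^\ell<1/2\quad(s>1)$$

on the bidisc of radius $\eta r$. There $F=\lambda_1^N(1+f)$, with $\lambda_1$ and $f$ holomorphic, $|\ln\lambda_1|\le1/\ell$ and $|f|\le D^2$. At the origin $1+f=\mathcal N$ and $\partial_2f=\overline{\partial_1f}$, so

$$\frac{|S|}4=N\partial_1\partial_2\ln\lambda_1+\frac{\partial_1\partial_2f}{\mathcal N}-\frac{|\partial_1f|^2}{\mathcal N^2}\le\frac{N/\ell+D^2/\mathcal N}{(\eta r)^2}.$$

As $\mathcal N\le D^2$, this gives (2). Sharpness is shown in Example 4. ∎

*The critical tensor.* Place the point of interest at $g=0$, with $\lambda_1=1$. We assume from now on that **the eigenvalues of $E(0,0)$ of modulus one are roots of unity**, and that $N$ is a multiple of their common order. This spectral condition holds in all five examples of Ref. [4]. After grouping sites, which preserves $D$, the only such eigenvalue is 1. Let $m$ be its algebraic multiplicity.

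A tensor is called normal if its matrices have no nontrivial common invariant subspace and its transfer operator has only one eigenvalue of largest modulus. We use the following standard facts about normal tensors of spectral radius one [16,17].

- The eigenvalue 1 is simple. In a suitable gauge $\sum_iB_i^\dagger B_i=1$, and $\sum_iB_i\rho B_i^\dagger=\rho$ for a unique density matrix $\rho>0$.
- The mixed transfer operator of two such tensors has spectral radius less than one, unless they are gauge equivalent up to a phase. In that case the relative phase is an eigenvalue.

Bring $A(0)$ to block triangular form with irreducible diagonal blocks. Blocks of spectral radius one are normal, and our assumption excludes relative phases between equivalent ones. Up to gauge and reordering, the diagonal part is therefore

$$A_i^\circ=B_i\oplus U_i^\circ,\qquad B_i=\bigoplus_aB_i^a\otimes1_{n_a}.$$

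Here the $B^a$ are inequivalent normal tensors on $\mathbb C^{D_a}$, with multiplicities $n_a$. The tensor $U^\circ$ acts on $\mathbb C^{D_0}$, and its transfer operator has spectral radius less than one. By the Cauchy–Schwarz inequality, so does its mixed transfer operator with $B$.

Thus $m=\sum_an_a^2$. The transfer operator $E_B$ of $B$ has the fixed space

$$\mathcal A=\Big\{\bigoplus_a1\otimes X_a\Big\}\cong\bigoplus_aM_{n_a},$$

and its powers converge to $\Pi_B(Y)=\bigoplus_a1\otimes\mathrm{tr}_1[(\rho_a\otimes1)Y_{aa}]$. We write $\rho=\bigoplus_a\rho_a\otimes1$.

Let $\theta_s=\ln\lambda_s(g_1,g_2)$ for the $m$ eigenvalues near 1. The power sums $p_j=\sum_s\theta_s^j$ are holomorphic near the origin. Multiplying $A(g)$ by $e^{-p_1(0,g)/m}$, we arrange that $p_1(0,g)=0$. With ord denoting the order of vanishing at the origin, define

$$\kappa=\min_{1\le j\le m}\frac{\mathrm{ord}\,p_j}{j}.\tag{4}$$

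Newton's identities give

$$|\theta_s|\le\mathrm{const}\cdot\max(|g_1|,|g_2|)^\kappa.\tag{5}$$

If $\kappa=\infty$, then $F=m+O(e^{-cN})$ near the origin and $S$ is exponentially small. All other cases are covered by our main result.

**Theorem 2.** *Let $\kappa<\infty$ and $t=N^{-1/\kappa}$.*

*(i) $F(tx,ty)$ converges locally uniformly to a nonconstant entire function $K(x,y)$. For $x,y\ge0$ one has $K=\mathrm{Tr}\,e^{L}$, where $L=L(x,y)$ acts on $\bigoplus_aM_{n_a}$ by*

$$L(X)=x^\kappa C^\dagger X+y^\kappa XC+(xy)^{\kappa/2}\sum_\alpha R_\alpha^\dagger XR_\alpha .\tag{6}$$

*Here $C=\bigoplus_aC_a$, and each $R_\alpha$ has a single nonzero block.*

*(ii) $\kappa=2q/k$ with positive integers $q$ and $k\le2D$, and all these values occur. If every $n_a=1$, one can take $k\le\max(2,m)$.*

*(iii) Uniformly on compact sets of real $x$ where $K(x,x)\ne0$, either $S(tx)$ is exponentially small, or*

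$$S(tx)=-N^\sigma[Q(x)+o(1)],\qquad\sigma\le\min(2/\kappa,\,2D-1),\tag{7}$$

*with $\sigma$ rational and $Q\not\equiv0$ meromorphic. If the $n_a$ have greatest common divisor one, then (7) holds with $\sigma=2/\kappa$ and $Q=4\,\partial_x\partial_y\ln K|_{y=x}$.*

*(iv) If $m\ge2$, then $\xi^{-1}=\Delta g^\kappa+o(g^\kappa)$ as $g\to0^+$. Here $\Delta$ is the difference between the two largest real parts in the spectrum of $L(1,1)$, counted with multiplicity.*

Since $K(0,0)=m$, part (iii) includes the critical point and gives $S(0)=O(N^{2D-1})$. The proof constructs a gauge, singular at $g=0$, in which ordinary perturbation theory applies.

*Step 1: a local gauge.* We claim that, in a gauge holomorphic in $g$,

$$A_i(g)=\begin{pmatrix}B_ie^{Z}+V_i&\tilde V_i\\ T_i&U_i\end{pmatrix},\qquad Z(g)\in\mathcal A,\tag{8}$$

with

$$\sum_iB_i^\dagger V_i=0,\qquad\sum_iB_i^\dagger\tilde V_i=0,\qquad\sum_iT_i\rho B_i^\dagger=0,\tag{9}$$

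and with $A(0)-A^\circ$ still strictly triangular in the original order of the irreducible blocks. This combines the tangent gauge of MPSs [18] with the slice construction for semisimple representations [19].

The conditions say that $\sum_iB_i^\dagger(A_i)_{11}$ vanishes modulo $\mathcal A$, and that $\sum_iB_i^\dagger(A_i)_{12}$ and $\sum_i(A_i)_{21}\rho B_i^\dagger$ vanish. Under $A^\circ\to e^{-Y}A^\circ e^Y$ these three expressions change, to first order, by

$$Y_{11}-E_B(Y_{11}),\qquad Y_{12}-\sum_iB_i^\dagger Y_{12}U_i^\circ,\qquad\sum_iU_i^\circ Y_{21}\rho B_i^\dagger-Y_{21}\rho .$$

The first map is onto modulo $\mathcal A$, and the other two are invertible. All three act separately on each pair of irreducible blocks, so they remain onto within the strictly triangular matrices.

A constant diagonal gauge brings $A(0)$ arbitrarily close to $A^\circ$. The implicit function theorem, applied within triangular matrices, then enforces the conditions at $g=0$. Surjectivity is an open condition, so a second application extends the gauge holomorphically to small $g$. Finally, $e^Z=\sum_iB_i^\dagger(A_i)_{11}$ is close to the identity, which defines $Z$.

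*Step 2: balancing the orders.* Diagonalize the $\rho_a$, and take matrix elements of $Z,V_i,\tilde V_i,T_i,U_i$ in the factors $\mathbb C^{D_a}$. This leaves finitely many matrices on $\bigoplus_a\mathbb C^{n_a}\oplus\mathbb C^{D_0}$, each mapping one summand into one summand. We call them *letters*, together with the projectors on the summands.

Letters from $Z$ have weight 2, those from $V$ and $\tilde V$ have weight 1, and the rest have weight 0. A *word* $W$ is a product of letters, and $|W|$ is its total weight. Set

$$\gamma=\inf_{|W|>0}\frac{\mathrm{ord}\,\mathrm{tr}\,W}{|W|}.$$

Suppose for now that $\gamma<\infty$. We show that there are a meromorphic basis adapted to the summands, and real numbers $u_j$, such that every letter $Y$ satisfies

$$\mathrm{ord}\,Y_{jl}+u_j-u_l\ge\gamma|Y|.\tag{10}$$

The argument uses extremal norms [20] and the splitting of non-Archimedean norms [21], over the field of meromorphic germs. The order of a matrix or vector is the smallest order of its entries.

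First, there is a constant $c$ such that

$$\mathrm{ord}\,W\ge\gamma|W|-c\quad\text{for all words}.\tag{11}$$

Indeed, Newton's identities applied to $\mathrm{tr}\,W^j$ show that all eigenvalues of $W$ have order at least $\gamma|W|$. Bring the letters to block triangular form, with diagonal blocks irreducible over the field. The trace bound then holds on each diagonal block.

The algebra generated on such a block is simple. Its trace form is nondegenerate, because the kernel is an ideal not containing 1. Choosing a basis of words $W_b$ and its dual basis $W^b$, we have $W=\sum_b\mathrm{tr}(WW_b)W^b$, which proves (11) on that block. An off-diagonal block of $W$ is a sum of products of at most $D$ diagonal words and $D-1$ off-diagonal blocks of single letters. This gives (11) in general.

Now define, including the empty word,

$$v(\phi)=\inf_W\,[\mathrm{ord}(W\phi)-\gamma|W|].$$

By (11), $v$ differs from ord by a bounded amount. It obeys

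$$v(f\phi)=\mathrm{ord}f+v(\phi),\qquad v(\phi+\psi)\ge\min[v(\phi),v(\psi)],\qquad v(Y\phi)\ge v(\phi)+\gamma|Y|.$$

Since the projectors are letters, $v(\phi)$ is the minimum of $v$ over the components of $\phi$ in the summands.

In each summand, $\Lambda_s=\{v\ge s\}$ is a free module of full rank over the holomorphic germs, and $\Lambda_1=g\Lambda_0$. The spaces $\Lambda_s/\Lambda_1$, $0\le s\le1$, form a flag in the finite-dimensional complex space $\Lambda_0/\Lambda_1$. Lift a basis adapted to this flag to vectors $e_j$, and put $u_j=v(e_j)\in[0,1)$. Then

$$v\Big(\sum_jf_je_j\Big)=\min_j(\mathrm{ord}f_j+u_j),$$

as one sees by dividing out the lowest power of $g$ and reducing modulo $\Lambda_1$. Applying this to $Ye_l$ proves (10).

Next we identify $\gamma$ as a minimum cycle ratio, as in min-plus eigenvalue perturbation theory [22]. Draw an edge $j\to l$ for each nonzero entry $Y_{jl}$, carrying its order and weight. By (10), every cycle has order at least $\gamma$ times its weight. Conversely, traces are sums over closed walks, and closed walks decompose into simple cycles. Hence

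$$\gamma=q/k,\qquad k\le2D,\tag{12}$$

where $q$ and $k$ are the order and weight of some simple cycle. If all $n_a=1$, edges of weight 2 are loops and only $m$ vertices emit edges of positive weight. In that case $k\le\max(2,m)$.

Rounding each $u_j$ down to a multiple of $1/k$ preserves (10). With $g^u=\mathrm{diag}(g^{u_j})$, the rescaled letters

$$\hat Y=g^{-\gamma|Y|}g^uYg^{-u}$$

are then holomorphic in $g^{1/k}$.

At $g=0$, some rescaled word of positive weight has nonzero trace. Otherwise these words would span an algebra of traceless matrices. Such an algebra is nilpotent, and every product of $D$ of its elements vanishes. The word $\hat W^{2D}$ contains at least $D|W|$ letters of positive weight, so it would have order at least $|W|/k$. The eigenvalues of $\hat W$ would then give

$$\mathrm{ord}\,\mathrm{tr}\,W\ge\Big(\gamma+\frac1{2Dk}\Big)|W|,$$

contradicting the definition of $\gamma$.

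The same reasoning applies to the original letters, whose words of positive weight are strictly triangular at $g=0$. It shows that $\gamma\ge1/(2D)>0$.

*Step 3: the effective generator.* The change of basis just constructed is a gauge transformation commuting with $B_i$ and $\rho$, so it preserves (8) and (9). In the new gauge $Z=g^{2\gamma}[C+o(1)]$, which defines $C$. Moreover, $\mathbf V_i=(V_i,\tilde V_i)$ equals $g^\gamma$ times a convergent matrix, while $T_i$ and $U_i$ converge.

For $X\in\mathcal A$, placed in the upper left block, the cross terms in $E(X)$ vanish by (9). Thus

$$E(X)=e^{Z(g_1)^\dagger}Xe^{Z(g_2)}+\sum_i\mathbf V_i(g_1)^\dagger X\,\mathbf V_i(g_2).\tag{13}$$

Take $(g_1,g_2)=(tx,ty)$ with $x,y>0$, and let $t\to0^+$. The limit $E_0$ has the spectrum of $E(0,0)$ and fixes the $m$-dimensional space $\mathcal A$. Hence $\Pi_0=\lim_nE_0^n$ exists and projects onto $\mathcal A$.

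The transfer operator $E_U$ of the limiting $U$ has spectral radius less than one, by gauge invariance and continuity. With limiting values understood,

$$\Pi_0(Y)=\Pi_B\Big[Y_{11}+\sum_i\sum_{n\ge0}T_i^\dagger E_U^n(Y_{22})T_i\Big].\tag{14}$$

To check this, note that the right side is the identity on $\mathcal A$ and is unchanged by $Y\to E_0(Y)$. The terms containing $Y_{12}$ and $Y_{21}$ drop out by the last condition in (9).

Let $\Pi_t\to\Pi_0$ be the spectral projector of $E$ for the eigenvalues near 1. On its range, $E-1$ is similar to

$$(\Pi_0\Pi_t|_{\mathcal A})^{-1}\,\Pi_0\Pi_t(E-1)|_{\mathcal A}=t^{2\gamma}[L+o(1)].$$

By (13) and (14), $L$ has the form (6) with $2\gamma$ in place of $\kappa$. Up to positive factors from $\rho$, the $R_\alpha$ are the components of the rescaled $V_i$ and $\tilde V_iU_{i_1}\cdots U_{i_n}T_j$ at $g=0$. They form a square-summable family. If $\mu_s$ are the eigenvalues of $L$, we obtain

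$$\theta_s(tx,ty)=t^{2\gamma}[\mu_s(x,y)+o(1)].\tag{15}$$

If $\gamma$ were infinite, (10) and (15) would hold with any positive integer in its place. This would force $\kappa=\infty$, so that case is excluded.

*Step 4: the limit is nontrivial.* The Dyson expansion gives $\mathrm{Tr}\,e^L=\langle\Phi(x)|\Phi(y)\rangle$, where $\Phi(x)$ is a continuous MPS. Its vacuum components are $\mathrm{tr}\,e^{x^\kappa C_a}$, one for each $a$. Its $l$-particle components are

$$x^{l\kappa/2}\,\mathrm{tr}\big(e^{s_0x^\kappa C}R_{\alpha_1}e^{s_1x^\kappa C}\cdots R_{\alpha_l}e^{s_lx^\kappa C}\big),\tag{16}$$

on the simplex $s_j\ge0$, $\sum_js_j=1$. For the moment, $\kappa$ stands for $2\gamma$ in these formulas.

If $\mathrm{Tr}\,e^L$ were constant, then $\|\Phi(x)-\Phi(0)\|=0$. Each $C_a$ would be nilpotent, and (16) would vanish identically. Differentiation in the independent variables $s_jx^\kappa$ would show that every word in the $C_a$ and $R_\alpha$ is traceless. But a rescaled word of positive weight with nonzero trace is such a word, up to a cyclic permutation and a positive factor. This contradicts Step 2.

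Therefore $L$ is not identically nilpotent. By (15), $\mathrm{ord}\,p_j\ge2\gamma j$ for all $j$, with equality for some $j\le m$. So $\kappa=2\gamma$. Equation (12) now proves the restrictions in (ii), and (15) proves (iv). Examples 2 and 4 below realize all the values in (ii).

*Step 5: the scaling law.* Consider

$$\mathcal G(x,y,\tau)=\sum_{s=1}^m\exp\big[\tau^{-2q}\theta_s(\tau^kx,\tau^ky)\big].$$

For bounded $x,y$ and small $\tau\ne0$ this function is holomorphic, and it is bounded by (5). It therefore extends holomorphically to $\tau=0$. At $\tau=N^{-1/(2q)}$ it equals $F(tx,ty)+O(e^{-cN})$. Together with (15), this proves (i), with $K=\mathcal G|_{\tau=0}$.

Up to exponentially small terms,

$$S(tx)=-4N^{2/\kappa}\,\partial_x\partial_y\ln\mathcal G\big|_{y=x}.$$

Expand the last factor in $\tau$. If all coefficients vanish identically, $S$ is exponentially small. Otherwise the first nonzero one, of order $j$, gives the scaling form (7) with $\sigma=2/\kappa-j/(2q)$.

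To prove $\sigma\le2D-1$, only the case $q=1$, $k=2D$ remains. The optimal cycle then consists of $D$ edges of weight 2. This forces a single block type, with $D_1=1$ and $n_1=D$, so $\mathcal A=M_D$. Equality holds in (10) along the cycle, so all $u_j-u_l$ are multiples of $1/D$.

In the balanced gauge, the entries of $V$ therefore have orders that are positive multiples of $1/D$. Thus both $Z$ and $V$ are $O(1/N)$ in the window. Equation (13) then gives

$$F=\mathrm{tr}\,e^{NZ(g_1)^\dagger}\;\mathrm{tr}\,e^{NZ(g_2)}+O(1/N),$$

uniformly for complex $x,y$ near a small positive value. The leading term factorizes, so Cauchy's estimate yields $\partial_x\partial_y\ln F=O(1/N)$. Hence $\sigma\le2D-1$.

Finally, let the $n_a$ have greatest common divisor one, and suppose that $\partial_x\partial_y\ln K$ vanishes on the diagonal. By (1) applied to $\Phi$, the vector $\Phi(x)$ is parallel to $\Phi(0)$ for small $x\ge0$. Then (16) vanishes, and $n_a^{-1}\mathrm{tr}\,e^{sC_a}$ is independent of $a$.

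A given eigenvalue of $C$ must therefore occupy the same fraction $\beta$ of every $\mathbb C^{n_a}$. All the $\beta n_a$ are integers, so $\beta=1$ and $C$ has a single eigenvalue. That eigenvalue is zero, since $p_1(0,g)=0$ implies $\sum_an_a\mathrm{tr}\,C_a=0$. But then $K$ is constant, a contradiction. This completes (iii). ∎

When all $n_a=1$, Eq. (6) reduces to an $m\times m$ matrix:

$$K(x,y)=\mathrm{Tr}\exp\big[x^\kappa\bar C+y^\kappa C+(xy)^{\kappa/2}\Gamma\big].\tag{17}$$

Here $C$ is diagonal, and the entries $\Gamma_{ab}\ge0$ are weights of domain walls between critical states. If $m\ge2$ and the graph of $\Gamma$ is strongly connected, the Perron–Frobenius theorem gives $\Delta>0$. Then $\nu=\kappa$ and $\sigma=2/\nu$. For this class, the prediction of Ref. [2] and the extraction of $\nu$ proposed in Ref. [4] are thus proved.

## III. Examples

### A. Fidelity exponents and scaling functions

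*Example 1.* Consider any two-level crossing, $m=2$. Then $n_1=n_2=1$, so $\kappa$ is an integer and $\sigma=2/\kappa$. In the critical window $S$ is either quadratic or at most extensive.

In the quadratic case, $C=\mathrm{diag}(c,-c)$. The diagonal of $\Gamma$ vanishes, because $\mathrm{Tr}\,L$ is the linear part of $p_1$ and cannot contain $\sqrt{xy}$. Every superextensive two-level crossing therefore has

$$K(x,y)=2\cosh\sqrt{(\bar cx+cy)^2+wxy},\qquad S(0)\sim-(4|c|^2+2w)N^2,$$

with $w=\Gamma_{12}\Gamma_{21}\ge0$, whatever the values of $D$ and $d$.

The GHZ transition of Refs. [3,4] has nonzero eigenvalues $1\pm\sqrt{g_1g_2}$. It corresponds to $c=0$, $w=1$, and gives $Q(x)=\mathrm{sech}^2x+(\tanh x)/x$.

*Example 2.* Fix $q\ge1$ and $0\le r\le D-1$. Put $k=D+r$ and $J_r=\sum_{j=1}^r|j\rangle\langle j+1|$, and take

$$\{A_i\}=\big\{\,1+J_r;\quad|j\rangle\langle j+1|\ \ (r<j<D);\quad g^q|D\rangle\langle1|\,\big\}.$$

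The nilpotent map $E(0,0)-1$ raises one or both indices of a matrix unit. Its longest paths from $|1\rangle\langle1|$ to $|D\rangle\langle D|$ have $2r$ single steps followed by $D-1-r$ joint steps. There are $b=\binom{2r}r$ such paths, each of length $k-1$.

The rest of $E$ is the rank-one map $X\mapsto(g_1g_2)^qX_{DD}|1\rangle\langle1|$. By the matrix determinant lemma, $D^2-k$ eigenvalues equal 1, and the others solve

$$(\lambda-1)^k=(g_1g_2)^q\,[b+O(\lambda-1)].$$

Consequently

$$\kappa=\frac{2q}k,\qquad\sigma=\frac kq,\qquad K(x,y)=D^2+k\sum_{j\ge1}\frac{(b\,x^qy^q)^j}{(kj)!}.\tag{18}$$

Smaller $k$ are obtained from smaller bond dimensions, padded with zeros. This realizes every $k\le2D-1$.

For small $g\ne0$ the matrices generate $M_D$ and the leading eigenvalue is unique in modulus. The state is thus the unique ground state of a gapped local parent Hamiltonian on long rings [16]. For $D\ge2$ the eigenvalue equation gives $\nu=\kappa$. The density of the last physical state is $(g/2q)\,d\ln\lambda_1/dg$, which vanishes like $|g|^\kappa$. So $g=0$ is a QPT in the sense of Ref. [3] whenever $\kappa$ is not an even integer.

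For $q=1$, Eq. (18) gives $S(0)\sim-4bN^k/[D^2(k-1)!]$. The extreme case $r=D-1$ is a spin-1/2 chain. There $\Psi(0)=D|0\dots0\rangle$, and each single spin flip has amplitude $\binom{N-1}{D-1}$ in $\Psi'(0)$. Therefore, exactly,

$$S(0)=-\frac{4N}{D^2}\binom{N-1}{D-1}^2,\tag{19}$$

which attains the power $2D-1$. Already for $D=2$, the matrices $A_0=1+\sigma_+$ and $A_1=g\sigma_-$ give $S(0)=-N(N-1)^2$ and $\nu=2/3$.

*Example 3.* Take any $C$ and finitely many $R_\alpha$ as in (6), with $\sum_an_a\mathrm{tr}\,C_a=0$ and $L$ not identically nilpotent. Finitely many suffice, since each block of the last term in (6) has a finite Kraus form.

Let $P_a$ project onto $\mathbb C^{n_a}$, and use the matrices $P_ae^{g^2C}$ and $gR_\alpha$. Then $E$ maps into $\mathcal A$, where $E(tx,ty)=1+t^2L+O(t^4)$ with $\kappa=2$. As a function of $x^\kappa$ and $y^\kappa$, every limit allowed by Theorem 2 is therefore realized.

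### B. Fidelity and correlation length

*Example 4.* For $D\ge2$ take

$$A_0=1+J_{D-1}+h|D\rangle\langle1|,\qquad A_1=g|D\rangle\langle1|.$$

First follow the line $h=g>0$. In the gauge $\mathrm{diag}(g^{-j/D})$ the matrices become $1+g^{1/D}\Sigma$ and $g^{1/D}|D\rangle\langle1|$, where $\Sigma$ is the cyclic shift. To leading order the $\theta_s$ are $\bar\omega g_1^{1/D}+\omega'g_2^{1/D}$, with $\omega^D=\omega'^D=1$. The tensor is normal for small $g>0$, and $\kappa=\nu=1/D$. Replacing $g$ by $g^q$ supplies the remaining case $k=2D$ of Theorem 2(ii).

At the origin $\partial_h\Psi$ is parallel to $\Psi$, so $S(0)$ is still given by (19). Thus $\sigma=2D-1$, although $2/\nu=2D$. The law $\sigma=2/\nu$ fails, and the condition on the multiplicities in Theorem 2(iii) cannot be dropped.

Next fix $g=N^{1/2-D}$ and vary $h$ around zero. By Example 2, the quantities $\mathcal N$, $\lambda_1^N$ and $\xi/N$ have finite positive limits. The amplitudes of the vacuum and of the normalized uniform one-flip state are

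$$a_0=D\Big[1+h\binom ND\Big]+O(h^2),\qquad a_1=g\sqrt N\Big[\binom{N-1}{D-1}+h\binom{N-1}{2D-1}\Big]+O(h^2).$$

Lagrange's identity in (1) gives $|S|\ge4|a_0a_1'-a_1a_0'|^2/\mathcal N^2$. Since $(2D-1)!\ne D!\,(D-1)!$, this is at least a positive constant times $N^{2D}$. The norms $\|A\|$ and $\|A'\|$ stay bounded, so the power of $\ell$ in Theorem 1 is sharp. There is no conflict with (7), because the one-parameter family now changes with $N$.

*Example 5.* Stack two copies of the GHZ chain of Example 1, at couplings $g$ and $g^q$ with $q\ge2$. The nonzero eigenvalues are $(1\pm\sqrt{g_1g_2})(1\pm(g_1g_2)^{q/2})$, with independent signs. Then $\kappa=1$ and $K=4\cosh\sqrt{xy}$, so the collapse curve is exactly that of a single copy. Yet $\nu=q$. A perfect fidelity collapse can therefore miss the longest correlation length.

The table collects the exponents.

| Family | $\kappa$ | $\nu$ | $\sigma$ |
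|---|---|---|---|
| GHZ transition | $1$ | $1$ | $2$ |
| Example 2, $D\ge2$ | $2q/k$ | $2q/k$ | $k/q$ |
| Example 4, $h=g$ | $1/D$ | $1/D$ | $2D-1$ |
| Example 5 | $1$ | $q$ | $2$ |

## IV. Conclusions

We have proved finite size scaling for the fidelity of analytic MPS families at critical points with commensurate leading spectrum. The limiting overlaps are those of continuous MPSs, and the window exponents are exactly the fractions $2q/k$ with $k\le2D$. The quadratic law of Ref. [4] is the only superextensive behavior of a two-level crossing. In general the sharp limit is $N^{2D-1}$.

The law $\sigma=2/\nu$ rests on two separate equalities. The first, $\sigma=2/\kappa$, holds whenever the multiplicities of the critical blocks have no common divisor. The second, $\kappa=\nu$, holds exactly when the limiting generator has a gap. Each can fail on its own.

Theorem 2 does not cover incommensurate leading phases, or ring lengths that are not multiples of the period. In those cases the norm of the critical state can oscillate or vanish. Theorem 1 still applies wherever the state is nonzero.

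## References

[1] P. Zanardi and N. Paunković, Phys. Rev. E **74**, 031123 (2006).

[2] L. Campos Venuti and P. Zanardi, Phys. Rev. Lett. **99**, 095701 (2007); A. F. Albuquerque, F. Alet, C. Sire, and S. Capponi, Phys. Rev. B **81**, 064418 (2010).

[3] M. M. Wolf, G. Ortiz, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **97**, 110403 (2006).

[4] M. Cozzini, R. Ionicioiu, and P. Zanardi, Phys. Rev. B **76**, 104420 (2007), arXiv:cond-mat/0611727.

[5] B. Damski, Phys. Rev. E **87**, 052131 (2013); E. J. König, A. Levchenko, and N. Sedlmayr, Phys. Rev. B **93**, 235160 (2016).

[6] N. G. Jones, J. Bibo, B. Jobst, F. Pollmann, A. Smith, and R. Verresen, arXiv:2105.12143.

[7] M. Guţă and J. Kiukas, Commun. Math. Phys. **335**, 1397 (2015).

[8] F. Girotti, J. Kiukas, and M. Guţă, arXiv:2603.20761.

[9] K. Macieszczak, M. Guţă, I. Lesanovsky, and J. P. Garrahan, Phys. Rev. A **93**, 022103 (2016).

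[10] U. Marzolino and T. Prosen, Phys. Rev. A **90**, 062130 (2014).

[11] F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **104**, 190405 (2010).

[12] G. De las Cuevas, N. Schuch, D. Pérez-García, and J. I. Cirac, arXiv:1708.00880; M. Balanzó-Juandó and G. De las Cuevas, arXiv:1908.09761.

[13] P. Zanardi, J. Marshall, and L. Campos Venuti, Phys. Rev. A **93**, 022312 (2016); K. Macieszczak, M. Guţă, I. Lesanovsky, and J. P. Garrahan, Phys. Rev. Lett. **116**, 240404 (2016).

[14] H.-Q. Zhou and J. P. Barjaktarevič, arXiv:cond-mat/0701608.

[15] M. J. Colbrook and G. Stepaniants, arXiv:2611.40370; see also J. Epperlein and F. Wirth, *The joint spectral radius is pointwise Hölder continuous*, Linear Algebra Appl. (2025).

[16] M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992); D. Pérez-García, F. Verstraete, M. M. Wolf, and J. I. Cirac, Quantum Inf. Comput. **7**, 401 (2007).

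[17] J. I. Cirac, D. Pérez-García, N. Schuch, and F. Verstraete, Ann. Phys. **378**, 100 (2017).

[18] J. Haegeman, M. Mariën, T. J. Osborne, and F. Verstraete, J. Math. Phys. **55**, 021902 (2014).

[19] L. Le Bruyn and C. Procesi, Trans. Amer. Math. Soc. **317**, 585 (1990).

[20] G.-C. Rota and G. Strang, Indag. Math. **22**, 379 (1960).

[21] O. Goldman and N. Iwahori, Acta Math. **109**, 137 (1963).

[22] M. Akian, R. Bapat, and S. Gaubert, arXiv:math/0402090.
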